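\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\alph*),font=\upshape}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
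\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Twr}{\mathsf{T}_{\R}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\dou}{\operatorname{\mathsf{Dou}}}
\newcommand{\SO}{\operatorname{\mathsf{SO}}}
\newcommand{\SL}{\operatorname{\mathsf{SL}}}
\newcommand{\Orth}{\operatorname{\mathsf{O}}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\Re}{\operatorname{\mathsf{Re}}}

\begin{document}

\title[Complex-hyperk\"ahler metrics from deformed twistor cycles]
{A direct construction of the complex-hyperk\"ahler metrics attached to
deformed twistor cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greb and Schwald that small
deformations of twistor cycles in the K3 period domain induce
complex-hyperk\"ahler metrics. The underlying family of K3 surfaces is
obtained from a formula for a K\"ahler class, and the metrics from holomorphic
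$2$-forms normalized by their periods. No moduli theory for families of K3
surfaces is needed. The construction also makes the metrics themselves, and
not just their conformal classes, canonical and invariant under changes of
marking.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The period domain $\Omega$ of K3 surfaces is an open subset of a quadric in
$\P^{21}$, and it contains many conics. The best known of them come from Yau's
theorem. A Ricci-flat K\"ahler metric on a K3 surface is K\"ahler for a whole
sphere of complex structures on the underlying four-manifold $M$, and the
periods of these structures trace out a conic defined over $\R$, called a
\emph{twistor cycle}. The twistor cycles form a real $57$-dimensional
submanifold $\Twr$ of the complex $57$-dimensional cycle space $C_1(\Omega)$.
Most conics near a twistor cycle therefore do not come from a Riemannian
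metric. This led Fels--Huckleberry--Wolf \cite[p.~236]{FHW} and Looijenga
\cite{Loo} to the following problem.

\begin{ques}\label{question}
Which geometric structure, if any, is common to the K3 surfaces whose periods
lie on a given small deformation of a twistor cycle?
\end{ques}

\subsection{The geometric meaning of complex cycles}
Greb and Schwald showed that the answer is a complex-hyperk\"ahler metric
\cite[Theorem~7.4]{GS}. We reprove their theorem in a slightly stronger form,
including the construction of all the spaces that occur in it. Here $\Gamma$
is the group of isometries of the K3 lattice that preserve the orientation of
positive three-spaces.

\begin{thm*}[\ref{main}]
Over a $\Gamma$-stable open neighborhood $U$ of $\Twr$ in $C_1(\Omega)$, the
twistor families extend to a $\Gamma$-equivariant family of marked K3 families
$T_t\to C_t$, $t\in U$. The spaces $S_t$ of smooth rational curves in $T_t$
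with normal bundle $\O(1)^{\oplus2}$ are the fibers of a holomorphic
submersion $S\to U$, which carries a canonical $\Gamma$-invariant family of
complex-hyperk\"ahler metrics $g_t$. The complex structures that $g_t$ induces
on $M$ are exactly those given by the points of $C_t\subset\Omega$. For
$t\in\Twr$, the metric $g_t$ complexifies the K\"ahler--Einstein metric.
\end{thm*}

The conformal classes of the $g_t$ are the anti-selfdual conformal structures
of \cite{GS}. The existence of a canonical equivariant family of metrics in
these classes is left open in \cite[Section~8]{GS}.

\subsection{The method}
In \cite{GS}, the family $T$ arises from a sheaf-theoretic description of a
moduli space of K3 families. A section over $\Twr$ is extended equivariantly,
using proper discontinuity of the $\Gamma$-action. The relative symplectic
form is obtained by analytic continuation, which requires Yau's metrics to
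depend real-analytically on parameters. The metrics are then produced with the
help of the Oka principle, and their complex structures are identified through
a theorem of Andreotti--Vesentini and the reconstruction theorem for complex
twistor spaces. Three observations replace all of these steps.

\subsubsection{A formula for the K\"ahler class}
Let $V$ be the three-space spanned by a cycle $C$. For $p\in C$, the space $V$
contains a distinguished unit vector of Hodge type $(1,1)$ at $p$, whether or
not $C$ is real. We take the marked K3 surface with period $p$ on which the
real part of this vector is a K\"ahler class. This defines $T$, and
equivariance is automatic.

\subsubsection{Normalization by periods}
A nonzero isotropic vector $v\in V$ is the class of exactly one holomorphic
$2$-form on the surface over $[v]$. Pulled back to the space of sections,
these forms depend linearly on $v$. An oriented orthonormal basis of $V$ then
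gives a hyperk\"ahler triple, whose metric is independent of the basis.

\subsubsection{Evaluation of sections}
A suitable copy of $M$ in $S_t$ is mapped diffeomorphically onto every fiber
of $T_t\to C_t$ by evaluation. This identifies the induced complex structures
at once.

\subsection{Relation to earlier work}
Over $\Twr$, our K\"ahler class is the one used in \cite[Section~6.3]{GS},
and the resulting family goes back to Kobayashi \cite{Kob}. Classifying
marked K3 surfaces by a period and a K\"ahler chamber is due to
Burns--Rapoport \cite{BR}. The extension of a single twistor family to nearby
cycles was obtained by Brecan--Kirschner--Schwald \cite{BKS}. As in
\cite{GS}, the metric on the space of sections is Penrose's non-linear
graviton \cite{Pen}. Its description by a conic of closed $2$-forms is
classical, see Gindikin \cite{Gin} and \cite[Section~3(F)]{HKLR}, and more
recently \cite{JV,BBHR}. Lemma~\ref{triples} combines Urbantke's formula
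\cite{Urb} with a holomorphic version of Hitchin's lemma
\cite[Lemma~6.8]{Hit}. Our contribution is the formula for the K\"ahler class
at non-real cycles, and its combination with the other two observations.

No result of \cite{GS} or \cite{BKS} is used in the proof. The moduli spaces
of K3 families constructed in \cite{GS} play no role here, and we do not
revisit the theorems about them.

\part{Preliminaries}

\section{Cycles, K3 surfaces and complex-Riemannian geometry}

\subsection{The cycle space}\label{cycles}
Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. We extend its form
$\langle\cdot,\cdot\rangle$ bilinearly to $\Lambda_\C$, so that
\[
\Omega=\{[v]\in\P(\Lambda_\C)\mid\langle v,v\rangle=0,\
\langle v,\bar v\rangle>0\}.
\]
Let $\G^+$ be the space of complex three-spaces in $\Lambda_\C$ on which the
Hermitian form $\langle v,\bar w\rangle$ is positive definite, and write $V_t$
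for the three-space given by $t\in\G^+$. The manifold $\G^+$ is biholomorphic
to the bounded convex domain of $19\times3$ matrices of operator norm less
than one.

The bilinear form is non-degenerate on $V_t$. Indeed, if $v\neq0$ lay in its
radical, then $\bar v$ would be a positive vector in the Hermitian orthogonal
complement of $V_t$, which is negative definite. Hence
\[
C_t\coloneqq\{[v]\in\P(V_t)\mid\langle v,v\rangle=0\}\subset\Omega
\]
is a smooth conic. Its normal bundle is $\O_{\P^1}(2)^{\oplus19}$, so the
Douady space $\dou(\Omega)$ is smooth of dimension $57=\dim\G^+$ at $C_t$ by
(D) below. The injective map $t\mapsto C_t$ thus identifies $\G^+$ with an
open subset of a connected component $C_1(\Omega)$ of $\dou(\Omega)$. We put
\[
\cC\coloneqq\{(t,p)\in\G^+\times\Omega\mid p\in C_t\},
\]
and denote by $\sL$ the line bundle on $\cC$ with fiber $\C v$ at $(t,[v])$.
It has degree $-2$ on each $C_t$. The projection $\cC\to\G^+$ is proper.

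An \emph{orientation} of $V_t$ is one of the two elements
$e_1\wedge e_2\wedge e_3$, where $(e_j)$ is orthonormal for the bilinear form.
It defines a cross product on $V_t$, with $e_1\times e_2=e_3$ and cyclically.
As $\G^+$ is contractible, we may fix a continuous choice of orientations. The
group $\Gamma=\Orth^+(\Lambda)$ preserves this choice at the real points of
$\G^+$ by definition, and hence everywhere.

\subsection{Classical results}\label{classical}
A \emph{marking} of a K3 surface $X$ is an isometry
$\mu\colon\sfH^2(X;\Z)\to\Lambda$. We use markings to regard cohomology
classes as elements of $\Lambda_\C$. The proof rests on the following facts.

\begin{enumerate}[label=(\Alph*),wide]
\item \emph{The universal marked family}
(\cite[Section~VIII.12]{BHPV}, \cite[Chapter~6]{Huy}).
The isomorphism classes of marked K3 surfaces form a non-Hausdorff complex
manifold $\fM$. It carries a marked family from which every marked family is
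pulled back, by a unique holomorphic map and a unique isomorphism. The period
map $\pi\colon\fM\to\Omega$ is locally biholomorphic. By universality, the
action of $\Orth(\Lambda)$ on $\fM$ by change of marking lifts to the family.

\item \emph{The Torelli theorem and stability of K\"ahler classes}
(\cite[Sections~VIII.9 and VIII.11]{BHPV}, \cite{KS}).
Two marked K3 surfaces with the same period are isomorphic if some
$\kappa\in\Lambda_\R$ is a K\"ahler class on both. The K\"ahler classes form
an open subset of the bundle of real $(1,1)$-classes over $\fM$.

\item \emph{Twistor families}
(\cite{Yau}, \cite[Section~VIII.13]{BHPV}, \cite[Section~3(F)]{HKLR}).
A K\"ahler class of square one on a marked K3 surface contains a unique
Ricci-flat K\"ahler metric $g_{\mathrm{KE}}$ on the underlying real-analytic
manifold $M$. The classes of its parallel selfdual complex $2$-forms fill out
a space $V_t=\overline{V_t}$ with $t\in\G^+$. Let $\eta_v$ be the parallel
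form with class $v\in V_t$.

Replacing $\mu$ by $-\mu$ if necessary, which we always do, the following
holds for each real oriented orthonormal basis $(e_j)$ of $V_t$. At every
point, the forms $\eta_{e_j}$ have the shape \eqref{standard} below in some
$g_{\mathrm{KE}}$-orthonormal coframe. Moreover, $\eta_{e_1}$ is the K\"ahler
form and $\eta_{e_2+ie_3}$ a holomorphic $2$-form for a complex structure on
$M$ that depends only on $[e_2+ie_3]\in C_t$.

These structures make $M\times C_t\to C_t$ a marked holomorphic family, the
\emph{twistor family}, whose period map is the inclusion. The \emph{twistor
lines} $\{m\}\times C_t$ are holomorphic with normal bundle
$\O(1)^{\oplus2}$. They identify $M$ with a totally real, real-analytic
submanifold of the Douady space of the twistor space. The points $t$ arising
in this way form the set $\Twr\subset\G^+$ of \emph{twistor cycles}.

\item \emph{Deformations of submanifolds} (\cite{Dou}, \cite[Theorem~1]{Kod}).
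If $l$ is a compact submanifold of a complex manifold $Z$ and
$\sfH^1(l;\sN_{l/Z})=0$, then $\dou(Z)$ is smooth at $l$, with tangent space
$\sfH^0(l;\sN_{l/Z})$.

\item \emph{Real-analytic metrics} \cite{Gra}.
A second countable real-analytic manifold embeds real-analytically into some
$\R^n$. In particular, it has a real-analytic Riemannian metric.
\end{enumerate}

\subsection{Complex-hyperk\"ahler metrics}\label{chk}
A \emph{holomorphic Riemannian metric} on a complex four-manifold $Z$ is a
non-degenerate holomorphic symmetric $2$-tensor. It is
\emph{complex-hyperk\"ahler} if its holonomy lies in one of the two factors
$\SL(2,\C)$ of $\SO(4,\C)=\SL(2,\C)\times_{\Z_2}\SL(2,\C)$.

We call a triple of holomorphic $2$-forms on $Z$ \emph{standard} if each
cotangent space has a basis $\theta^0,\dots,\theta^3$ in which, with
$\theta^{jk}=\theta^j\wedge\theta^k$,
\begin{equation}\label{standard}
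\omega_1=\theta^{01}+\theta^{23},\qquad
\omega_2=\theta^{02}+\theta^{31},\qquad
\omega_3=\theta^{03}+\theta^{12}.
\end{equation}

\begin{lemm}[The metric of a standard triple]\label{triples}
For a standard triple, the tensor $g=\sum_j(\theta^j)^2$ satisfies
\begin{equation}\label{urbantke}
g(\xi,\xi)\,\omega_1\wedge\omega_1=\frac13\sum_{j,k,l}\varepsilon_{jkl}\,
(\xi\hook\omega_j)\wedge(\xi\hook\omega_k)\wedge\omega_l .
\end{equation}
It is therefore a well-defined holomorphic Riemannian metric, and it is
unchanged when $\SO(3,\C)$ acts on the triple. If the $\omega_j$ are closed,
then they are parallel, and $g$ is complex-hyperk\"ahler, Ricci-flat and
anti-selfdual.
\end{lemm}

\begin{proof}
Put $\vol=\theta^{0123}$, so that $\omega_j\wedge\omega_k=2\delta_{jk}\vol$.
Define $I_j$ by $\omega_j=g(I_j\cdot,\cdot)$. If we identify the real span of
the dual basis $\partial_0,\dots,\partial_3$ with the quaternions, the $I_j$
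are the left multiplications by the three imaginary units. Right
multiplication by unit quaternions fixes $g$ and the $\omega_j$, and it is
transitive on the real unit sphere. Hence it suffices to check
\eqref{urbantke}, as well as the identity
\begin{equation}\label{star}
g(\xi,\cdot)\wedge\omega_j=-(I_j\xi)\hook\vol,
\end{equation}
for $\xi=\partial_0$, where both are immediate. The sum in \eqref{urbantke}
and the form $\omega_1\wedge\omega_1$ are $\SO(3,\C)$-invariant, which proves
the first part.

The $\omega_j$ form an orthogonal frame, of one constant length, of the bundle
$\Lambda^+$ of selfdual forms. The Levi-Civita connection preserves this
bundle. So there are holomorphic $1$-forms $\alpha_j=g(\xi_j,\cdot)$ such that
\[
\nabla\omega_j=\alpha_l\otimes\omega_k-\alpha_k\otimes\omega_l
\]
for each cyclic permutation $(j,k,l)$ of $(1,2,3)$. As $\nabla$ is
torsion-free, $d\omega_j=0$ means
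$\alpha_l\wedge\omega_k=\alpha_k\wedge\omega_l$. By \eqref{star}, this says
$I_k\xi_l=I_l\xi_k$, and applying $I_j$ gives $I_l\xi_l=-I_k\xi_k$. Thus
\[
I_1\xi_1=-I_2\xi_2=I_3\xi_3=-I_1\xi_1,
\]
and all $\xi_j$ vanish. The holonomy therefore acts trivially on $\Lambda^+$,
so it lies in one factor $\SL(2,\C)$. Finally, $\Lambda^+$ is flat, and the
components of its curvature are the selfdual Weyl tensor, the scalar curvature
and the trace-free Ricci tensor \cite[Sections~1--2]{AHS}.
\end{proof}

A nonzero form $\sum c_j\omega_j$ is degenerate exactly when $\sum c_j^2=0$.
The kernels of these forms are the \emph{twistor distributions} of the metric.
Equivalently, they are the eigenbundles of the operators $\sum x_jI_j$ with
$x\in S^2$.

If $M\subset Z$ is a totally real, real-analytic submanifold of dimension
four, then the inclusion gives an isomorphism $T^\C M\cong\sT_Z|_M$. We say
that a twistor distribution \emph{induces} the complex structure $J$ on $M$ if
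it corresponds to $T^{0,1}_JM$ under this isomorphism. We also call $g$ the
\emph{complexification} of $g|_M$, since $g|_M$ determines $g$ near $M$.

\part{K3 families and complex-hyperk\"ahler metrics}

\section{K3 families over deformed twistor cycles}

\subsection{A class of type $(1,1)$}
Let $(t,p)\in\cC$ and $p=[v]$. The group $\SO(V_t)$ is transitive on the
nonzero isotropic vectors, so $v=e_2+ie_3$ for some oriented orthonormal basis
$(e_j)$ of $V_t$. The solutions $a\in V_t$ of $a\times v=-iv$ are the vectors
$e_1+cv$ with $c\in\C$. Since $\langle v,\bar v\rangle>0$, the linear system
\begin{equation}\label{a}
a\times v=-iv,\qquad\langle a,\bar v\rangle=0
\end{equation}
has exactly one solution $a=a(t,p)\in V_t$. The system is unaffected by
rescaling $v$, and its solution depends continuously and
$\Gamma$-equivariantly on $(t,p)$. As $a$ is orthogonal to both $v$ and
$\bar v$, the class
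\[
\kappa(t,p)\coloneqq\Re a(t,p)\in\Lambda_\R
\]
is orthogonal to $v$. If $V_t$ is real, the basis can be taken real after
rescaling $v$, and then $\kappa(t,p)=e_1$.

\subsection{The family}
Let $\cH=\{([v],\kappa)\in\Omega\times\Lambda_\R\mid
\langle\kappa,v\rangle=0\}$. Then $\pi^*\cH$ is the bundle of real
$(1,1)$-classes over $\fM$, and $\pi^*\cH\to\cH$ is a local homeomorphism. By
(B), the K\"ahler classes form an open subset of $\pi^*\cH$ on which this map
is injective. They are therefore mapped homeomorphically onto an open subset
$\cK\subset\cH$. Inverting and projecting to $\fM$, we obtain a continuous
$\Gamma$-equivariant map
\[
\lambda\colon\cK\to\fM .
\]
It sends $(p,\kappa)$ to the marked K3 surface with period $p$ on which
$\kappa$ is a K\"ahler class. Put
\[
U_0\coloneqq\{t\in\G^+\mid(p,\kappa(t,p))\in\cK\text{ for all }p\in C_t\}.
\]

\begin{prop}[Extension of the twistor families]\label{family}
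The set $U_0$ is a $\Gamma$-stable open neighborhood of $\Twr$. There is a
canonical $\Gamma$-equivariant marked family $f\colon T\to\cC|_{U_0}$ of K3
surfaces with period map $\pr_2$ and with the following properties.
\begin{enumerate}
\item For $t\in\Twr$, the restriction $T_t\to C_t$ is the twistor family.
\item Let $\beta\colon B\to U_0$ be holomorphic, and let $T'\to\beta^*\cC$ be
a marked family whose period map is the projection to $\Omega$. The points
$b\in B$ with $T'_b\cong T_{\beta(b)}$, as marked families over
$C_{\beta(b)}$, form an open set. Over this set, $T'$ is uniquely isomorphic
to $\beta^*T$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $U_0$ is $\Gamma$-stable by equivariance of $\kappa$. It is open
because $\cK$ is open and $\cC\to\G^+$ is proper. The map
\[
\phi\colon\cC|_{U_0}\to\fM,\qquad\phi(t,p)=\lambda(p,\kappa(t,p)),
\]
is continuous and equivariant, and $\pi\circ\phi=\pr_2$. Since $\pi$ is
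locally biholomorphic, $\phi$ is holomorphic. We let $T$ be the pullback of
the universal family under $\phi$.

Let $t\in\Twr$. By (C), the fiber of the twistor family over $p=[e_2+ie_3]$
has the K\"ahler class $e_1=\kappa(t,p)$. Hence $t\in U_0$, and $\phi|_{C_t}$
is the classifying map of the twistor family. This proves a).

In b), the classifying maps of $T'$ and $\beta^*T$ are lifts of the same map
through the local biholomorphism $\pi$. They agree on an open subspace of
$\beta^*\cC$, and the claim follows from properness of $\beta^*\cC\to B$ and
from (A).
\end{proof}

\begin{rema}[Comparison with \cite{GS}]\label{comparison}
By a) and b), a marked family with period map $\pr_2$ that restricts to the
twistor families agrees with $T$ over a neighborhood of $\Twr$. If the family
is equivariant, this neighborhood is $\Gamma$-stable and the isomorphism is
equivariant. In particular, near $\Twr$ our $T$ is the universal small
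deformation $\mathcal T_U$ of \cite[Section~6.3]{GS}. The choice of positive
cones made there corresponds to our choice of orientations.
\end{rema}

\subsection{The tautological $2$-forms}\label{tautological}
Write $X_{t,p}$ for the fiber of $f$ over $(t,p)$. For $p=[v]\in C_t$, let
$\sigma_v$ be the unique holomorphic $2$-form on $X_{t,p}$ with class $v$. By
the definition of the period map, the marking identifies the Hodge bundle
$f_*\Omega^2_{T/\cC}$ holomorphically with $\sL$. So $\sigma_v$ is holomorphic
in $(t,v)$ and homogeneous of degree one in $v$, and we have
\begin{equation}\label{hodge}
\Omega^2_{T/\cC}\cong f^*\sL,\qquad
\gamma^*\sigma_{\gamma v}=\sigma_v\quad\text{for }\gamma\in\Gamma.
\end{equation}

\section{Complex-Riemannian metrics associated with cycles}

\subsection{Deformations of twistor lines}
For $t\in U_0$, let $S_t$ be the set of smooth rational curves $l\subset T_t$
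with $\sN_{l/T_t}\cong\O(1)^{\oplus2}$. Let $S\subset\dou(T)$ be the union of
these sets, and $\rho\colon S\to U_0$ the projection. The group $\Gamma$ acts
on $S$ through its action on $T$.

\begin{lemm}[The space of sections]\label{sections}
The set $S$ is a smooth open subspace of $\dou(T)$, and $\rho$ is a
holomorphic submersion. Each $l\in S_t$ is a section of $T_t\to C_t$, and
evaluation of sections is a holomorphic map
$\ev\colon S\times_{U_0}\cC\to T$. The differential at $l$ of
$\ev_p\colon S_t\to X_{t,p}$ is the evaluation at $p$ of elements of
$\sT_{S_t,l}=\sfH^0(l;\sN_{l/T_t})\cong\C^4$. In particular, $\ev_p$ is a
submersion.
\end{lemm}

\begin{proof}
Let $l\in S_t$. The exact sequence
\[
0\to\sN_{l/T_t}\to\sN_{l/T}\to\O_l\otimes\sT_{U_0,t}\to0
\]
shows that $\sfH^1(l;\sN_{l/T})=0$, and it remains exact on global sections.
By (D), $\dou(T)$ is smooth at $l$. Nearby points are smooth rational curves,
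and each of them lies in a single $T_{t'}$ because $\G^+$ is a bounded domain.
Their normal bundles in the $T_{t'}$ have rank two and degree two. Among such
bundles $\sN$, the bundle $\O(1)^{\oplus2}$ is characterized by the open
condition $\sfH^0(\sN(-2))=0$. Hence $S$ is open.

Let $L\to S$ be the universal curve. The map $L\to T\to U_0$ descends to
$\rho$, so $\rho$ is holomorphic. Its differential is the surjection
$\sfH^0(l;\sN_{l/T})\to\sT_{U_0,t}$, with kernel $\sfH^0(l;\sN_{l/T_t})$.

By \eqref{hodge}, the canonical bundle of $T_t$ is the pullback of a line
bundle of degree $-4$ on $C_t$. By adjunction, it has degree $-4$ on $l$.
Therefore $l\to C_t$ has degree one, and $l$ is a section. The holomorphic map
$L\to S\times_{U_0}\cC$ is thus bijective, hence biholomorphic, and $\ev$ is
its inverse followed by $L\to T$. The normal bundle of a section is the
restriction of the vertical tangent bundle, which gives the description of
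$d\,\ev_p$.
\end{proof}

\subsection{The canonical metrics}
For a nonzero isotropic vector $v\in V_t$, we define a closed holomorphic
$2$-form on $S_t$ by
\begin{equation}\label{omega}
\omega_v\coloneqq\ev_{[v]}^*\,\sigma_v .
\end{equation}

\begin{prop}[Linearity in the period]\label{linear}
The assignment $v\mapsto\omega_v$ extends uniquely to a linear map from $V_t$
to the closed holomorphic $2$-forms on $S_t$, and this map depends
holomorphically on $t$. For every orthonormal basis $(e_j)$ of $V_t$, the
triple $(\omega_{e_1},\omega_{e_2},\omega_{e_3})$ is standard.
\end{prop}

\begin{proof}
Parametrize $C_t$ by $\zeta\in\C\cup\{\infty\}$ via
\[
v(\zeta)=(e_2+ie_3)+2\zeta e_1-\zeta^2(e_2-ie_3).
\]
Fix $l\in S_t$. As $\sN_{l/T_t}\cong\O(1)^{\oplus2}$, this bundle has a frame
$n_1,n_2$ over $\C$ such that $\zeta n_1,\zeta n_2$ is a frame near $\infty$.
Its global sections are
\[
(x_0+\zeta x_1)\,n_1+(y_0+\zeta y_1)\,n_2,
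\]
so $x_0,x_1,y_0,y_1$ are linear coordinates on $\sT_{S_t,l}$. The function
\[
\sigma_{v(\zeta)}(n_1,n_2)
=\sigma_{\zeta^{-2}v(\zeta)}(\zeta n_1,\zeta n_2)
\]
is holomorphic and nowhere zero on $\P^1$. It is therefore constant, and after
rescaling $n_1$ it equals $1$. By Lemma~\ref{sections}, at the point $l$ we
get
\[
\omega_{v(\zeta)}=(x_0+\zeta x_1)\wedge(y_0+\zeta y_1).
\]
Now define a basis $\theta^0,\dots,\theta^3$ of the cotangent space by
\[
x_0=\theta^0+i\theta^1,\quad y_0=\theta^2+i\theta^3,\quad
x_1=-i(\theta^2-i\theta^3),\quad y_1=i(\theta^0-i\theta^1).
\]
With $\omega_1,\omega_2,\omega_3$ as in \eqref{standard}, expanding the
product gives
\[
\omega_{v(\zeta)}=(\omega_2+i\omega_3)+2\zeta\omega_1
-\zeta^2(\omega_2-i\omega_3).
\]
By homogeneity and continuity, the value of $\omega_v$ at $l$ is thus given on
the whole isotropic cone by the linear map $e_j\mapsto\omega_j$.

The isotropic vectors $v(0),v(1),v(-1)$ form a basis of $V_t$. Hence the
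linear extension is unique, and each $\omega_v$ is a combination, with
coefficients independent of $l$, of three forms \eqref{omega}. So it is closed
and holomorphic. Choosing the $e_j$ locally holomorphically in $t$ shows that
it is holomorphic in $t$ as well.
\end{proof}

\begin{defi}[The canonical metric]\label{metric}
For $t\in U_0$, let $g_t$ be the metric on $S_t$ that Lemma~\ref{triples}
attaches to $(\omega_{e_1},\omega_{e_2},\omega_{e_3})$, where $(e_j)$ is an
oriented orthonormal basis of $V_t$.
\end{defi}

Two such bases differ by an element of $\SO(3,\C)$, so $g_t$ does not depend
on the basis.

\begin{rema}[The conformal class]\label{conformal}
In the coordinates of the last proof, $x_0y_1-x_1y_0=i\,g_t$. The null vectors
of $g_t$ at $l$ are therefore the sections of $\sN_{l/T_t}$ that have a zero.
So $g_t$ represents Penrose's conformal structure, which is the one considered
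in \cite{GS}.
\end{rema}

\subsection{Totally real copies of the K3 manifold}

\begin{defi}[Real slices]
A \emph{real slice} of $S_t$ is a compact, totally real, real-analytic
submanifold of $S_t$ that $\ev_p$ maps diffeomorphically onto $X_{t,p}$ for
every $p\in C_t$. We let $U$ be the set of those $t\in U_0$ for which $S_t$
has a real slice.
\end{defi}

\begin{lemm}[Real slices persist]\label{slices}
The set $U$ is a $\Gamma$-stable open neighborhood of $\Twr$.
\end{lemm}

\begin{proof}
The group $\Gamma$ permutes the real slices. For $t\in\Twr$, the twistor lines
form a real slice by (C), since on them every $\ev_p$ is the identity of $M$.

To prove openness, let $M_0\subset S_{t_0}$ be a real slice. By (E), a
relatively compact neighborhood of $M_0$ in $S$ has a real-analytic Riemannian
metric. The orthogonal complements to the fibers of $\rho$ form a
real-analytic horizontal distribution. In a coordinate ball $B$ centered at
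$t_0$, lift the segment from $t_0$ to $t$ horizontally, starting at the points
of $M_0$. As $M_0$ is compact, this is possible for all $t\in B$ once $B$ is
small. We obtain maps $\iota_t\colon M_0\to S_t$, real-analytic jointly with
$t$, such that $\iota_{t_0}$ is the inclusion.

Being a totally real embedding is an open condition on $\iota_t$. The maps
$\ev_p\circ\iota_t\colon M_0\to X_{t,p}$ depend smoothly on $(t,p)$, and they
are diffeomorphisms for $t=t_0$. The family $f$ is differentiably locally
trivial, and diffeomorphisms of compact manifolds are open in the
$C^1$-topology. Since $C_{t_0}$ is compact, these maps are diffeomorphisms for
all $t$ near $t_0$ and all $p\in C_t$. For such $t$, the image $\iota_t(M_0)$
is a real slice.
\end{proof}

\subsection{The question of Fels--Huckleberry--Wolf and Looijenga}

\begin{theo}[Complex-hyperk\"ahler metrics from deformed twistor cycles]
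\label{main}
Over the $\Gamma$-stable open neighborhood $U$ of $\Twr$ in $C_1(\Omega)$,
consider the family $T$ of Proposition~\ref{family} and the submersion
$\rho\colon S\to U$ of Lemma~\ref{sections}. Then the following hold.
\begin{enumerate}
\item The $g_t$ form a canonical $\Gamma$-invariant holomorphic family of
complex-hyperk\"ahler metrics on the fibers of $\rho$. In particular, their
conformal classes form a canonical $\Gamma$-equivariant family of
anti-selfdual holomorphic conformal structures with Ricci-flat
representatives.
\item For every $t\in U$ there are a totally real, real-analytic embedding
$M\hookrightarrow S_t$ and a marking of $M$ with the following property. The
twistor distributions of $g_t$ are parametrized by the points $p\in C_t$, and
the one belonging to $p$ induces a complex structure $J_p$ on $M$ for which
$(M,J_p)$ is the marked K3 surface $X_{t,p}$, with period $p$.
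\item For $t\in\Twr$, the embedding can be taken to be the one by twistor
lines, and then $g_t$ is the complexification of the K\"ahler--Einstein metric
$g_{\mathrm{KE}}$.
\end{enumerate}
\end{theo}

\begin{proof}
a) By Proposition~\ref{linear} and Lemma~\ref{triples}, each $g_t$ is
complex-hyperk\"ahler, Ricci-flat and anti-selfdual. It is holomorphic in $t$
by \eqref{urbantke}. Every $\gamma\in\Gamma$ commutes with $\ev$, so
\eqref{hodge} gives $\gamma^*\omega_{\gamma v}=\omega_v$, first for isotropic
$v$ and then for all $v$ by linearity. As $\gamma$ maps oriented orthonormal
bases of $V_t$ to such bases of $V_{\gamma t}$, we conclude that
$\gamma^*g_{\gamma t}=g_t$.

b) The twistor distributions are the kernels of the forms $\omega_v$ with
$[v]\in C_t$. Identify $M$ with a real slice of $S_t$. For $p=[v]\in C_t$, let
$h_p\colon M\to X_{t,p}$ be the diffeomorphism $\ev_p|_M$, and let $J_p$ be
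the complex structure pulled back by $h_p$. By \eqref{omega},
\begin{equation}\label{restriction}
\omega_v|_M=h_p^*\sigma_v .
\end{equation}
The right-hand side is a nowhere vanishing $(2,0)$-form for $J_p$, so its
kernel in $T^\C M$ is $T^{0,1}_{J_p}M$. Hence $\ker\omega_v$ induces $J_p$.
The marking of $M$ obtained from $X_{t,p}$ via $h_p$ is locally constant in
$p$, and thus independent of $p$. For this marking, $h_p$ is an isomorphism of
marked K3 surfaces $(M,J_p)\to X_{t,p}$.

c) For the slice of twistor lines, every $h_p$ is the identity, and
$\sigma_v=\eta_v$ by (C). So \eqref{restriction} gives $\omega_v|_M=\eta_v$
for isotropic $v$, and by linearity for all $v\in V_t$. For a real oriented
orthonormal basis $(e_j)$, formula \eqref{urbantke} computes $g_t|_M$ from the
$\omega_{e_j}|_M$ and $g_{\mathrm{KE}}$ from the $\eta_{e_j}$. Therefore
$g_t|_M=g_{\mathrm{KE}}$.
\end{proof}

By Remarks~\ref{comparison} and~\ref{conformal}, Theorem~\ref{main} contains
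\cite[Theorem~7.4]{GS}. It answers Question~\ref{question}: for $t\in U$, the
K3 surfaces over $C_t$ share the complex-hyperk\"ahler metric $g_t|_M$.

\section{Open questions and future directions}

\subsubsection*{The size of the neighborhood}
The domain $U_0$ of the family and of the metrics can be written down
explicitly. For $\delta\in\Lambda$, let $\delta_t$ be its orthogonal
projection to $V_t$ with respect to the bilinear form. Then
\[
U_0=\{t\in\G^+\mid\langle\delta_t,\delta_t\rangle\notin(-\infty,0]
\text{ whenever }\langle\delta,\delta\rangle=-2\}.
\]
To see this, we use the surjectivity of the refined period map
\cite[Section~VIII.14]{BHPV}. It says that $(p,\kappa)\in\cH$ lies in $\cK$ if
and only if $\langle\kappa,\kappa\rangle>0$ and no $(-2)$-class is orthogonal
to both $p$ and $\kappa$. The solution of \eqref{a} has
$\langle a,a\rangle=1$, so
$2\langle\kappa,\kappa\rangle=1+\langle a,\bar a\rangle>0$ throughout $\cC$.
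Each $\delta$ is orthogonal to some $p=[v]\in C_t$. For any such $p$ we have
$\delta_t\in\langle\delta,a\rangle a+\C v$, and hence
$\langle\delta_t,\delta_t\rangle=\langle\delta,a\rangle^2$. This number lies
in $(-\infty,0]$ exactly when
$\langle\delta,\kappa\rangle=\Re\langle\delta,a\rangle$ vanishes.

We have no such description of $U$. It would be interesting to know how far
from $\Twr$ real slices continue to exist.

\subsubsection*{Moduli of metrics}
Since $g_t$ is $\Gamma$-invariant, the isometry class of $(S_t,g_t)$ depends
only on the image of $t$ in $U/\Gamma$. Whether this quotient is a moduli
space of complex-hyperk\"ahler metrics, as asked in \cite[Section~8]{GS}, is
not decided by our argument.

\end{document}
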